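\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathptmx}
\usepackage[margin=4cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\wfs}{wfs}

\begin{document}

\title{Homology via bottlenecks: short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we revisit the theorem of Di Rocco, Eklund and G\"afvert
that $H_0$ and $H_1$ of a smooth compact variety $X$ can be read from a
modified Vietoris-Rips complex on an $\epsilon$-sample whenever
$\epsilon$ is below the \emph{weak feature size} $\wfs(X)$. For $H_1$
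the theorem is false, and it remains false if $\epsilon$ is required to
be below any fixed fraction of $\wfs(X)$. We give a short proof of the
statement for $H_0$, and of a corrected statement for $H_1$ in which the
rule for adding edges is iterated and $2\epsilon<\wfs(X)$. We also give
shorter proofs, at full strength, of their theorems on the finiteness of
bottlenecks and the density of the grid sample.
\end{abstract}

\maketitle

\section{Introduction}

Recovering the shape of a space from finitely many of its points is a
basic task in geometric data analysis \cite{NSW08, CL05b, DEHH18}. When
the space is a smooth compact variety $X\subset\RR^n$, the points can be
computed from equations, and the question is how densely they have to be
placed. Density is measured as follows.

\begin{defn*}
A finite set $E\subset X$ is an \emph{$\epsilon$-sample} if the open
balls of radius $\epsilon$ around its points cover $X$.
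\end{defn*}

Di Rocco, Eklund and G\"afvert \cite{DEG} proposed an answer in terms of
\emph{bottlenecks}, the chords that meet $X$ orthogonally at both ends.
Write $b_2$ for half the length of the shortest one, and
$\wfs(X)\leq b_2$ for the weak feature size (see
Section~\ref{sec:background}). The result they single out as a main
contribution is \cite[Theorem 5.4]{DEG}. It asserts that if $E$ is an
$\epsilon$-sample with $\epsilon<\wfs(X)$, then a modified Vietoris-Rips
complex $S$ on $E$ satisfies $H_i(S)\cong H_i(X)$ for $i=0,1$. (We quote
from the arXiv version of October 2020, and have not compared it with
the journal version.)

This theorem cannot be proved at full strength, because it is false for
$i=1$. Four points on a circle give a counterexample
(Example~\ref{ex:circle}), and changing the constant does not help:

\begin{thm*}\ref{thm:ellipse}.
For every $c>0$ there are an ellipse $X$ and an $\epsilon$-sample with
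$\epsilon<c\cdot\wfs(X)$ for which $H_1(S)$ has rank at least two.
\end{thm*}

The complex $S$ is made by joining nearby sample points and then closing
up paths of two edges, once. In Section~\ref{sec:homology} we repeat the
second step for as long as it produces triangles that fit in a ball of
radius $2\epsilon$. The resulting complex $K$ depends only on $E$ and
$\epsilon$, and it does what $S$ was meant to do:

\begin{thm*}\ref{thm:hom}.
Let $E$ be an $\epsilon$-sample of $X$. If $\epsilon<b_2$, then
$H_0(S)\cong H_0(K)\cong H_0(X)$. If $2\epsilon<\wfs(X)$, then
corresponding components of $K$ and $X$ have isomorphic fundamental
groups, and $H_1(K)\cong H_1(X)$.
\end{thm*}

The case $i=0$ of the original statement is thus proved in full. For
$i=1$ both the complex and the constant have changed, and the new
constant is optimal for $K$. The proof slides the two ends of an edge
together along $X$, and needs no case distinctions on angles or
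curvature.

Shortening edges in the absence of bottlenecks is the idea of
\cite[Lemma 5.3]{DEG}. A rigorous form of it, for Rips complexes on all
points of a compact metric space, is the Descending Lemma of
Gori\v{c}an and Virk \cite{GV23}. What we add is a rule that lets a
finite sample follow the descent. The other half of our proof is the
usual comparison of a complex with a thickening of $X$, as in the
homology inference theorem \cite{CL05b, CEH07, DEEGH22}. That theorem
recovers the Betti numbers in all degrees when $2\epsilon<\wfs(X)$, but
from a map between two complexes rather than from a single complex.

To compute $b_2$ one wants the bottlenecks to be finite in number. This
is \cite[Theorem 3.9]{DEG}, which has the longest proof in that paper
and which we reprove in full:

\begin{thm*}\ref{thm:finite}.
The set of complex bottlenecks of a generic complete intersection is
finite.
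\end{thm*}

The original proof classifies pairs of points up to complex similarity
and studies determinantal varieties over each orbit, with a separate
analysis for quadrics. We keep its plan of bounding the dimension of an
incidence variety. But we omit one Lagrange equation, after which the
incidence variety is a bundle of affine spaces and no cases remain.
Later genericity results, which also cover bottlenecks of higher degree,
use the Alexander-Hirschowitz theorem for non-quadratic complete
intersections \cite{DEEGH22} or multijet transversality for real
hypersurfaces \cite{GLRS24}. Neither tool is needed here.

Section~\ref{sec:sampling} shortens the proof of the density guarantee
\cite[Theorem 4.6]{DEG}. The theorem of \cite{DEG} on the local reach is
not affected by our examples and is not treated. No result of \cite{DEG}
is used in our proofs.

\section{Geometrical background}\label{sec:background}

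Except in Section~\ref{sec:bottlenecks}, $X\subset\RR^n$ is a non-empty
smooth compact variety. We write $d_X$ for the distance to $X$ and
$X_r=\{d_X\leq r\}$.

\begin{defn}
A \emph{generalized bottleneck} of degree $k\geq2$ and radius $r$
consists of distinct points $x_1,\dots,x_k\in X$ and a center $z$ in
their convex hull such that $\|x_i-z\|=r$ and $(x_i-z)\perp T_{x_i}X$
for all $i$. Let $b_k$ be the infimum of the radii in degree $k$, and
put $\wfs(X)=\inf_k b_k$.
\end{defn}

Degree two gives the ordinary bottlenecks. In \cite[Remark 3.2]{DEG} the
degrees above the Euclidean distance degree of $X$ are discarded as
redundant. We keep all degrees, which makes no difference in our
counterexamples.

\begin{ex}\label{ex:wfs}
An ellipse centered at the origin with semi-axes $A\geq B$ has
$\wfs(X)=b_2=B$. Indeed, the center $z=\sum t_ix_i$ of a generalized
bottleneck lies in the filled ellipse, so $x_i=z+r\nu_i$ with $\nu_i$
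the outward unit normal, and $\sum t_i\nu_i=0$. Every tangent line is at
distance at least $B$ from the origin. Hence
$r=\sum t_i\langle x_i,\nu_i\rangle\geq B$, with equality for the minor
axis.
\end{ex}

We need two facts, both obtained by following a flow. The first is a
weak form of the isotopy lemma for distance functions
\cite{Grove93, CL05a}, and we include its standard proof.

\begin{lemma}\label{lem:retract}
If $0<r<\wfs(X)$, there is a retraction $\rho:X_r\to X$.
\end{lemma}
\begin{proof}
Choose $0<\eta<r$ so small that the nearest point projection
$X_\eta\to X$ is defined and continuous. A point $z$ of the shell
$\{\eta\leq d_X\leq r\}$ is not in the convex hull of its nearest points
on $X$, since $r<\wfs(X)$. So some vector $v$ satisfies
$\langle v,x-z\rangle>1$ for all these nearest points $x$. As $X$ is
compact, the same $v$ works on a neighborhood of $z$. A partition of
unity gives a smooth vector field, compactly supported in
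$\RR^n\setminus X$, with this property on the whole shell. Along its
flow $d_X^2$ decreases at rate at least $2$ in the shell. The flow at
time $r^2$ therefore maps $X_r$ into $X_\eta$ and fixes $X$. Compose it
with the projection.
\end{proof}

\begin{lemma}\label{lem:slide}
Let $0<\epsilon<b_2$ and let $a,b\in X$ with $\|a-b\|\leq2\epsilon$.
There are paths $x_t,y_t$ in $X$, $0\leq t\leq1$, with $x_0=y_0$,
$(x_1,y_1)=(a,b)$ and $\|x_t-y_t\|\leq2\epsilon$ for all $t$.
\end{lemma}
\begin{proof}
The critical points of $\|x-y\|^2$ on the compact manifold $X\times X$
are the diagonal points and the bottlenecks. The downward gradient
trajectory of $(a,b)$ stays in $\{\|x-y\|\leq2\epsilon\}$ and
accumulates at a critical point, which must be diagonal. Follow the
trajectory until it is close to that point, finish with a short path,
and reverse time.
\end{proof}

\section{Finiteness of bottlenecks}\label{sec:bottlenecks}

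Fix degrees $d_1,\dots,d_c\geq1$ with $c\leq n$. Let $P$ be the vector
space of systems $F=(f_1,\dots,f_c)$ of polynomials on $\CC^n$ with
$\deg f_i\leq d_i$. Orthogonality refers to the bilinear form
$\sum v_iw_i$, and isotropic chords are allowed. For generic $F$ the
Jacobian matrix $J_F$ has rank $c$ along $\{F=0\}$, by Sard's theorem. A
pair $x\neq y$ is then a bottleneck exactly when there are row vectors
$\lambda,\mu\in\CC^c$, necessarily non-zero, with
\begin{equation}\label{eq:bn}
F(x)=F(y)=0,\qquad \lambda J_F(x)=x-y,\qquad \mu J_F(y)=x-y.
\end{equation}

\begin{thm}\label{thm:finite}
The set of complex bottlenecks of a generic complete intersection is
finite.
\end{thm}
\begin{proof}
Assume first that all $d_i\geq2$. It suffices to show that the solutions
$(F,x,y,\lambda,\mu)$ of \eqref{eq:bn} with $x\neq y$ form a variety of
dimension at most $\dim P$, for then its generic fiber over $P$ is
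finite. By symmetry we may restrict to $x_n\neq y_n$. Let
\[
T=\{(x,y,\lambda,\mu): x_n\neq y_n,\ \lambda\neq0,\ \mu\neq0\},
\]
an irreducible variety of dimension $2n+2c$. Let $Y\subset P\times T$ be
defined by the $2n+2c-1$ scalar equations of \eqref{eq:bn} other than
the last one,
\begin{equation}\label{eq:last}
\mu\,\partial_nF(y)=x_n-y_n.
\end{equation}

Over each point of $T$ these are independent affine-linear conditions on
$F$. To see this, consider $f(z)=(z_n-x_n)g(z)+(z_n-y_n)h(z)$ with $g,h$
of degree at most one. The numbers
$f(y),\partial_1f(y),\dots,\partial_{n-1}f(y)$ do not involve $h$, and
can be prescribed by the choice of $g$. Then $f(x)$ and $\nabla f(x)$
can be prescribed by the choice of $h$. We can do this for each $f_i$,
and $\lambda,\mu\neq0$, so the left-hand sides of the $2n+2c-1$
equations take arbitrary values. Hence $Y$ is a bundle of affine spaces
over $T$, and is irreducible of dimension $\dim P+1$.

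It remains to see that \eqref{eq:last} fails somewhere on $Y$. Take a
point of $Y$ with $x-y=(0,\dots,0,1)$. There the equations of $Y$ that
contain $\mu$ read $\mu\,\partial_jF(y)=0$ for $j<n$. Replacing $\mu$ by
$2\mu$ thus gives a second point of $Y$, and \eqref{eq:last} cannot hold
at both. This proves the bound.

Now suppose some equations are linear. Generically they define an affine
space $L$ on whose directions the form is non-degenerate, so bottlenecks
can be computed in orthonormal coordinates on $L$. If there are no other
equations, there are no bottlenecks. Otherwise generic choices of the
other equations restrict to generic polynomials on $L$, and the first
case applies for each such $L$. The set of $F\in P$ with infinitely many
bottlenecks is constructible, and we have shown that it contains no
non-empty Zariski open set. So it lies in a proper subvariety.
\end{proof}

\section{Sampling}\label{sec:sampling}

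Let $X$ have pure dimension $d\geq1$. We recall the sample $S_\delta$ of
\cite{DEG}. Tile $\RR^n$ by a generically translated grid of closed
cubes of side $\delta$, and fix a generic point $q$. Let $L$ run through
the affine spans of the faces of the cubes. If $\dim L=n-d$, then
$S_\delta$ receives the finite set $X\cap L$. If $n-d<\dim L<n$, it
receives the critical points of $\|x-q\|^2$ on the manifold $X\cap L$.

The proof below is that of \cite{DEG}, with the discussion of minimal
faces and connected components replaced by one minimization.

\begin{thm}\label{thm:grid}
The set $S_\delta$ is an $\epsilon$-sample whenever
$0<\delta\sqrt n<\min\{\epsilon,2b_2\}$.
\end{thm}
\begin{proof}
A cube $Q$ of the grid has diameter less than $\epsilon$, so it suffices
to show that if $Q$ meets $X$, then it meets $S_\delta$. If $X$ missed
$\partial Q$, two points of $X\cap Q$ at maximal distance would form a
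bottleneck shorter than $2b_2$. So there is a point
$x\in X\cap\partial Q$ closest to $q$. It lies in the relative interior
of a proper face, with affine span $L$. If $\dim L\leq n-d$, then $x$
lies on an $(n-d)$-face and $x\in S_\delta$. Otherwise $x$ is a local
minimum of $\|x-q\|^2$ on $X\cap L$, and again $x\in S_\delta$.
\end{proof}

\section{Homology guarantees}\label{sec:homology}

Let $E$ be an $\epsilon$-sample of $X$. We call a pair $ab$ of sample
points \emph{short} if $\|a-b\|\leq2\epsilon$. For a simplicial complex
with vertex set $E$, we denote by $g$ the map to $\RR^n$ that is the
inclusion on $E$ and is affine on each simplex.

\subsection{The modified Vietoris-Rips complex}

The edges of the complex $S$ of \cite{DEG} are the short pairs, together
with the pairs $ab$ such that $ac$ and $cb$ are short for some $c\in E$
and $\|a-b\|\leq2\sqrt8\,\epsilon$. Every triangle of edges is filled by
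a $2$-simplex. As printed, the last inequality holds automatically, and
the accompanying text suggests that $\|a-b\|\leq\sqrt8\,\epsilon$ was
intended. Everything we say about $S$ holds for both readings.

\begin{ex}\label{ex:circle}
Let $X$ be the unit circle, $E=\{(\pm1,0),(0,\pm1)\}$ and
$\epsilon=4/5$. Then $\epsilon<1=\wfs(X)$ by Example~\ref{ex:wfs}, and
$E$ is an $\epsilon$-sample since $2\sin(\pi/8)<0.77$. The sides of the
square are short, as $\sqrt2\leq2\epsilon$. The diagonals are edges too,
as $2\leq\sqrt8\,\epsilon$. So $S$ is the boundary of a tetrahedron and
$H_1(S)=0$, whereas $H_1(X)=\ZZ$.
\end{ex}

In this example a true cycle is lost. False cycles can also appear,
however small the ratio $\epsilon/\wfs(X)$ is.

\begin{thm}\label{thm:ellipse}
For every $c>0$ there are an ellipse $X$ and an $\epsilon$-sample with
$\epsilon<c\cdot\wfs(X)$ for which $H_1(S)$ has rank at least two.
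\end{thm}
\begin{proof}
Put $\epsilon=1$, fix $B>\max\{1,1/c\}$, and for large $A$ let $X$ be
the ellipse
\[
\Bigl(\frac uA-\sqrt{1-B^{-2}}\Bigr)^2+\frac{v^2}{B^2}=1 .
\]
It has $\wfs(X)=B$ and passes through $a=(0,1)$ and $b=(0,-1)$. In the
strip $|u|\leq14$ it consists of two graphs $v=\pm h(u)$, and $h\to1$ in
$C^1$ as $A\to\infty$. Inside the strip, let $E$ consist of the upper
points with $u\in\ZZ$, the lower points with $u\in\ZZ+\frac12$, and $b$.
Add points outside the strip until all arcs between consecutive sample
points have length less than $2$. Then $E$ is a $1$-sample and
consecutive points form short pairs. Since $2^2+(1/2)^2>2^2$, for large
$A$ the only short pair formed by an upper and a lower point of the
strip is $ab$.

We claim that $g(S)$ misses the two points $p_\pm=(\pm7,0)$. Edges of
$S$ have length at most $4$, so a simplex whose image contains $p_\pm$
has all its vertices within distance $4$ of $p_\pm$. It must have an
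upper and a lower vertex. These are joined by one or two short pairs,
using only points within distance $6$ of $p_\pm$. One of these pairs
joins an upper to a lower point, both with $1\leq|u|\leq13$, which is
impossible.

The edge $ab$ cuts the convex polygon with vertex set $E$ into two
convex polygons, one containing $p_+$ and the other $p_-$. Their
boundaries are cycles of $S$ with winding numbers $(1,0)$ and $(0,1)$
about these points. Hence $g$ maps $H_1(S)$ onto
$H_1(\RR^2\setminus\{p_\pm\})=\ZZ^2$.
\end{proof}

\begin{rem}
The proof of \cite[Lemma 5.3]{DEG} assumes that the ends of an edge such
as $ab$ have neighbors in $E$ that are closer together. The ends can
indeed be moved together in $X$, by Lemma~\ref{lem:slide}. But above,
all other upper and lower sample points in the strip are farther apart
than $a$ and $b$.
\end{rem}

\subsection{Homology from bottlenecks}

Call a subset of $E$ \emph{small} if it lies in some closed ball of
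radius $2\epsilon$ in $\RR^n$.

\begin{defn}
Start with the graph of short pairs on $E$, and apply the following rule
until it adds nothing new:
\begin{center}
if $ac$ and $cb$ are edges and $\{a,b,c\}$ is small, add the edge $ab$.
\end{center}
The simplices of $K$ are the small cliques of the resulting graph.
\end{defn}

The order of the additions is irrelevant, and only the $2$-skeleton of
$K$ is needed to compute $H_0$ and $H_1$. The purpose of the rule is
that
\begin{equation}\label{eq:trans}
\text{on a small set, ``equal or adjacent'' is an equivalence relation.}
\end{equation}

For $x\in X$ let $N(x)=\{a\in E:\|x-a\|<\epsilon\}$. This is a non-empty
simplex of $K$, and $N(x)\subseteq N(x')$ for all $x'$ near $x$. Take a
partition of unity $(\lambda_a)_{a\in E}$ on $X$ such that $\lambda_a$
vanishes at the other sample points and wherever $\|x-a\|\geq\epsilon$.
Using the $\lambda_a(x)$ as barycentric coordinates gives a continuous
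map $\phi:X\to K$. It sends $x$ into the simplex $N(x)$, and
$\phi(a)=a$ for $a\in E$.

\begin{thm}\label{thm:hom}
Let $E$ be an $\epsilon$-sample of $X$.
\begin{enumerate}
\item If $\epsilon<b_2$, then $H_0(S)\cong H_0(K)\cong H_0(X)$, and
$\phi_*:\pi_1(X,a)\to\pi_1(K,a)$ is surjective for every $a\in E$.
\item If $2\epsilon<\wfs(X)$, then $\phi_*$ is an isomorphism, and
$H_1(K)\cong H_1(X)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Lemma~\ref{lem:slide}, points of $X$ at distance at most
$2\epsilon$ lie in the same component. So every component contains a
sample point, and no short pair joins two components. Conversely, the
open $\epsilon$-balls around $E$ cover $X$, and two of them meet only if
their centers form a short pair. So the sample points in one component
are connected by short pairs. The other edges of $S$ and $K$ join
vertices that are already connected, which settles $H_0$.

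An edge $ab$ added by the rule is homotopic, across the triangle $abc$,
to a path of two earlier edges. So every loop in $K$ is homotopic to a
loop of short edges. It therefore suffices to show that a short edge
$ab$ is homotopic, with fixed ends, to the image under $\phi$ of a path
in $X$ from $a$ to $b$.

Take $x_t,y_t$ from Lemma~\ref{lem:slide} and put
$\sigma_t=N(x_t)\cup N(y_t)$. This set is small, since it lies within
$2\epsilon$ of the midpoint of $x_t$ and $y_t$. By \eqref{eq:trans} it
is a simplex if and only if some point of $N(x_t)$ is equal or adjacent
to some point of $N(y_t)$. For $s$ near $t$ we have
$N(x_t)\subseteq N(x_s)$ and $N(y_t)\subseteq N(y_s)$, so $\sigma_s$ is
a simplex if and only if $\sigma_t$ is. As $\sigma_0=N(x_0)$ is a
simplex, every $\sigma_t$ is one. Hence
\[
(t,u)\mapsto(1-u)\,\phi(x_t)+u\,\phi(y_t)
\]
maps the unit square into $K$. The side $t=0$ is constant, the side
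$t=1$ is the edge $ab$, and the other two sides are the images of the
paths $x_t$ and $y_t$. This is the required homotopy.

(2) Let $p=\sum t_aa$ be a convex combination of a small set, contained
in the ball of radius $2\epsilon$ about $m$. Then
\[
\sum t_a\|a-p\|^2=\sum t_a\|a-m\|^2-\|p-m\|^2\leq4\epsilon^2,
\]
so $g(K)\subseteq X_{2\epsilon}$. Let $\rho:X_{2\epsilon}\to X$ be the
retraction of Lemma~\ref{lem:retract}. The point $g\phi(x)$ is in the
convex hull of $N(x)$, hence within $\epsilon$ of $x$. So
$\rho\bigl((1-t)x+t\,g\phi(x)\bigr)$ is a homotopy, fixing $E$, from the
identity of $X$ to $\rho g\phi$. Thus $\phi_*$ is injective, and it is
surjective by (1). Abelianizing on each component gives the statement
for $H_1$.
\end{proof}

\begin{rem}
For $K$ the factor $2$ in (2) cannot be lowered. On the unit circle with
$2\epsilon>1=\wfs(X)$, the whole sample is small and its graph is
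connected, so $K$ is a single simplex by \eqref{eq:trans}. We do not
know whether some other construction from $E$ and $\epsilon$ recovers
$H_1(X)$ in the whole range $\epsilon<\wfs(X)$.
\end{rem}

\end{document}
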